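\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Lin}{\operatorname{Lin}}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\dotprod}[2]{\left\langle #1,#2\right\rangle}

\title{List decoding of the Hankel code from two derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Hankel code lies between the first- and second-order Reed-Muller codes.
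Calderbank, Gilbert, and Strauss showed that it can be list-decoded quickly:
from samples of a signal $s$ of length $N$, one can find, in time
$\poly(k,\log N)$, a list containing every unit-norm Hankel codeword $\varphi$
with $|\dotprod{s}{\varphi}|^2\ge(1/k)\norm{s}^2$. We give a short,
self-contained proof of their theorem. Linear decoding of two random
derivatives of $s$ reveals the products of the unknown Hankel matrix with two
random vectors, and these products nearly determine the matrix. The only tools
are averaging, Chebyshev's inequality, and the greatest common divisor of two
polynomials. The algorithm needs no estimate of $\norm{s}$ and no bound on the
entries of $s$. As corollaries, we bound the number of codewords sought and
list-decode each fixed level of the Delsarte-Goethals hierarchy.
\end{abstract}

\maketitle

\section{Introduction}

Many algorithms in learning, cryptography, and signal processing are decoders
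at heart. They look at a few entries of a long, noisy vector and report the
structured vectors that correlate with it. The model result concerns the
first-order Reed-Muller code RM(1), whose codewords are the linear phases on
$\Z_2^n$. The algorithms of Goldreich-Levin~\cite{GL} and
Kushilevitz-Mansour~\cite{KM} find all codewords that capture a $1/k$ fraction
of the energy of a signal, in time polynomial in $k$ and $n$, although the
signal has length $N=2^n$.

The second-order code RM(2), whose codewords are the quadratic phases, admits
no such algorithm, because exponentially many codewords can correlate with one
signal. Calderbank, Gilbert, and Strauss~\cite{CGS} found a large subcode that
does. It is the \emph{Hankel code} of~\cite{CGLMS}, in which the matrix $P$ of
the quadratic form is constant along reverse diagonals. Their main theorem
says that this code, and therefore a Kerdock code inside it, can be
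list-decoded in time $\poly(k,\log N)$.

In this paper we give a simpler proof of that theorem. The derivative of a
codeword with matrix $P$, taken in a direction $a$, is a linear phase with
frequency $Pa$. If the codeword correlates with $s$, then this frequency
remains visible in the derivative of $s$ for a $1/(2k)$ fraction of the
directions. So we pick two directions $a$ and $b$ at random and obtain short
lists of candidates for $Pa$ and $Pb$ by decoding RM(1). Each pair of
candidates gives $2n$ linear equations in the $2n-1$ bits of $P$, and these
usually have few solutions. One more decoding of RM(1) finds the linear part
of the codeword.

The argument consists of three short lemmas, one of which is the RM(1) decoder
itself. It uses no result from~\cite{CGS}. In particular, it needs no search
tree, no test for discarding candidates, and no prior bound on the number of
codewords that correlate with $s$. Such a bound comes out as a corollary.

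Section~\ref{sec:prelim} fixes notation and discusses related work.
Section~\ref{sec:hankel} proves the one fact that we need about Hankel
matrices. Section~\ref{sec:decode} gives the algorithm and the main result,
Theorem~\ref{thm:main}. Section~\ref{sec:conc} gives corollaries and comments
on the cost.

\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions of the codes}

A \emph{signal} is a function $s:\Z_2^n\to\C$. Coordinates are numbered
$0,\ldots,n-1$, and $e_0,\ldots,e_{n-1}$ are the standard basis vectors. We
write $\E_x$ for the average over $x\in\Z_2^n$, and we put
$\dotprod{f}{g}=\E_x f(x)\overline{g(x)}$ and $\norm{f}^2=\dotprod{f}{f}$.

\begin{definition}
For a symmetric binary $n\times n$ matrix $P$ and $\ell\in\Z_2^n$, let
\[
  \varphi_{P,\ell}(y)=i^{\,y^TPy+2\ell^Ty},
\]
where the exponent is computed over $\Z$ from entries in $\{0,1\}$. The
\emph{Hankel code} consists of the $\varphi_{P,\ell}$ for which $P$ is Hankel,
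that is, $P=(p_{j+j'})_{0\le j,j'<n}$ for some $p\in\Z_2^{2n-1}$.
\end{definition}

There are $2^{3n-1}$ Hankel labels $(P,\ell)$. The codewords
$\varphi_{0,\ell}(y)=(-1)^{\ell^Ty}$ of RM(1) form an orthonormal basis, and we
write $\widehat f(\ell)=\dotprod{f}{\varphi_{0,\ell}}$.

\begin{definition}
Let $k\ge1$. The label $(P,\ell)$ is \emph{$k$-heavy} for $s$ if $s\ne0$ and
\[
  |\dotprod{s}{\varphi_{P,\ell}}|^2\ge(1/k)\norm{s}^2 .
\]
The vector $\ell$ is \emph{$k$-heavy} for $s$ if $(0,\ell)$ is.
\end{definition}

Thus $(P,\ell)$ is $k$-heavy for $s$ exactly when $\ell$ is $k$-heavy for
$s\,\overline{\varphi_{P,0}}$. In~\cite{CGS}, dot products are sums and
codewords are divided by $\sqrt N$, which gives the same heavy labels.
Codewords there may also carry a constant factor $i^\epsilon$, which does not
affect heaviness. The zero signal must be excluded, since every label
satisfies the inequality for it.

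An algorithm has \emph{chosen-sampling access} to $s$ if it can request $s(y)$
for any $y$. A sample, an arithmetic operation, and a sign test each cost one
step.

\subsection{Derivatives}

The \emph{derivative} of $s$ in the direction $a\in\Z_2^n$ is the signal
\[
  D_as(x)=s(x+a)\overline{s(x)} .
\]
One sample of $D_as$ costs two samples of $s$. For $\varphi=\varphi_{P,\ell}$
we have
\begin{equation}\label{eq:deriv}
  D_a\varphi(x)=\varphi(a)\,(-1)^{(Pa)^Tx}.
\end{equation}
Indeed, since $P$ is symmetric, the exponent $q(y)=y^TPy+2\ell^Ty$ satisfies
$q(x+a)=q(x)+q(a)+2(Pa)^Tx$ for all integer vectors $x$ and $a$. In particular,
$q(y)$ mod $4$ depends only on $y$ mod $2$, and~\eqref{eq:deriv} follows.

\subsection{Related Work}

The proof in~\cite{CGS} grows the upper left corner of $P$ one row at a time.
It prunes the candidates with a sampling test, which is derived through a
sequence of five criteria and uses an estimate of $\norm{s}$. To bound the
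number of survivors, it combines Dickson's theorem on dot products of
quadratic phases, a count of Hankel matrices of low rank, and an approximate
Parseval equality for incoherent sets. We know of no other proof of the
theorem. Our last step, which finds $\ell$ by demodulating once $P$ is known,
is the same as theirs.

Each of our three lemmas has a known source. Lemma~\ref{lem:linear} is the
pairwise independence proof of the Goldreich-Levin theorem, usually credited
to Rackoff (see~\cite{Gol,Tre}). We write it out because we need it for
unbounded complex signals of unknown norm. Lemma~\ref{lem:good} is a standard
averaging step of quadratic Fourier analysis~\cite{Gow,Sam}, and a closely
related inequality appears in~\cite{BC}. Tulsiani and Wolf~\cite{TW} run the
Goldreich-Levin algorithm on random derivatives. Reading $Pa$ from a derivative
is also the basis of chirp reconstruction~\cite{HCS,CHJ,GC}, which uses full
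Hadamard transforms and so takes time at least $N$. Lemma~\ref{lem:two} rests
on the classical formula for the rank of a Sylvester matrix. Halikias and
Townsend~\cite{HT} use that matrix to recover a real Toeplitz or Hankel matrix
from two Gaussian matrix-vector products, and~\cite{GGR} relates Hankel
matrices to coprime polynomials over finite fields. Our contribution is the
observation that these ingredients suffice to list-decode the Hankel code.

Algorithms for all of RM(2) solve different problems. The list decoder
of~\cite{GKZ} works up to the minimum distance. The quadratic Goldreich-Levin
algorithms~\cite{TW,BC,ADGG} tolerate more noise, but they return some
correlated quadratic phase rather than every heavy Hankel codeword.

\section{Two products nearly determine a Hankel matrix}\label{sec:hankel}

For $a,b\in\Z_2^n$, let $H(a,b)$ be the vector space of binary Hankel matrices
$P$ with $Pa=Pb=0$ mod $2$. For any $\alpha$ and $\beta$, the system
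$Pa=\alpha$, $Pb=\beta$ has either no Hankel solution or exactly $|H(a,b)|$ of
them.

\begin{lemma}\label{lem:two}
If $a$ and $b$ are uniform and independent, then $\Pr(|H(a,b)|>B)\le 4/B$ for
every $B>0$.
\end{lemma}

\begin{proof}
Let $d(a,b)=\dim H(a,b)$. It suffices to show that
$\Pr(d(a,b)=d)\le2^{1-d}$ for each $d$, and then to sum over the $d$ with
$2^d>B$.

Identify binary vectors with polynomials in $\Z_2[t]$ through their
coefficients. If $P=(p_{j+j'})$, then $u^TPa=p^T(ua)$, where $ua$ is the
product of polynomials. So $P\in H(a,b)$ exactly when $p$ is orthogonal to the
image of the linear map
\[
  S:\Z_2^n\times\Z_2^n\to\Z_2^{2n-1},\qquad S(u,v)=ua+vb .
\]
Hence $d(a,b)=2n-1-\rank S=\dim\ker S-1$.

Suppose that $(a,b)\ne(0,0)$. Write $a=ha'$ and $b=hb'$ with $h=\gcd(a,b)$, and
let $r=\max(\deg a',\deg b')$. Since $a'$ and $b'$ are coprime, $\ker S$
consists of the pairs $(wb',wa')$ with $\deg w<n-r$. Thus $d(a,b)=n-1-r$. For a
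given $r$, there are at most $4^{r+1}$ choices of $(a',b')$ and at most
$2^{n-r}$ choices of $h$. So the value $d=n-1-r$ has probability at most
$4^{r+1}2^{n-r}/4^n=2^{1-d}$.

The remaining pair $(0,0)$ is the only one with $d=2n-1$, and its probability
is $4^{-n}\le2^{1-d}$.
\end{proof}

For example, let $n=3$, $a=1+t$, and $b=1+t^2$. Then $h=1+t$ and $r=1$, so
$d(a,b)=1$. The non-zero member of $H(a,b)$ is the all-ones matrix.

\section{Fast List Decoding of the Hankel Code}\label{sec:decode}

We first decode RM(1). Next we show that many derivatives inherit a heavy
vector from a heavy label. We then combine these two facts with
Lemma~\ref{lem:two}.

\subsection{Decoding RM(1)}

\begin{algorithm}[$\Lin(f,K)$]\label{algo:linear}
Let $M=2^m$ be the least power of two with $M\ge8(n+1)K$. Choose $z\in\Z_2^n$
and a binary $n\times m$ matrix $R$, uniformly and independently. For each
$w\in\Z_2^m$, compute
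\[
  F_w(x)=\frac1M\sum_{u\in\Z_2^m}f(x+z+Ru)\,(-1)^{w^Tu}
  \qquad\text{for } x\in\{0,e_0,\ldots,e_{n-1}\},
\]
and output the vector whose $j$th bit is $0$ if
$\Re\bigl(F_w(e_j)\overline{F_w(0)}\bigr)>0$ and is $1$ otherwise.
\end{algorithm}

For $K\ge1$, this takes $O(n^2K)$ samples, runs in time $\poly(K,n)$, and
outputs $O(nK)$ vectors.

\begin{lemma}\label{lem:linear}
If $\ell$ is $K$-heavy for $f$, then $\Lin(f,K)$ outputs $\ell$ with
probability at least $1/2$.
\end{lemma}

\begin{proof}
Let $g=f\varphi_{0,\ell}$ and $\mu=\E_xg(x)=\widehat f(\ell)$, so that
$0<\norm{g}^2\le K|\mu|^2$. For the choice $w=R^T\ell$, we have
\[
  F_w(x)=(-1)^{\ell^T(x+z)}G(x),\qquad\text{where}\quad
  G(x)=\frac1M\sum_{u\in\Z_2^m}g(x+z+Ru).
\]
Fix $x$. The $M$ points $x+z+Ru$ are uniform and pairwise independent, because
$z$ and $R(u+u')$ are uniform and independent when $u\ne u'$. So $G(x)$ has
mean $\mu$ and variance at most $K|\mu|^2/M$. By Chebyshev's inequality,
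\[
  \Pr\bigl(|G(x)-\mu|>|\mu|/2\bigr)\le\frac{4K}{M}\le\frac1{2(n+1)} .
\]
With probability at least $1/2$, therefore, all of
$G(0),G(e_0),\ldots,G(e_{n-1})$ lie within $|\mu|/2$ of $\mu$. They are then
non-zero and make angles of at most $\pi/6$ with $\mu$, so each
$G(e_j)\overline{G(0)}$ has positive real part. Since
$F_w(e_j)\overline{F_w(0)}=(-1)^{\ell_j}G(e_j)\overline{G(0)}$, the vector
output for this $w$ is $\ell$.
\end{proof}

\subsection{Good directions}

Fix $s$ and $k$. Call a direction $a$ \emph{good for $P$} if $Pa$ is
$4k^2$-heavy for $D_as$.

\begin{lemma}\label{lem:good}
If $(P,\ell)$ is $k$-heavy for $s$, then at least a $1/(2k)$ fraction of all
directions are good for $P$.
\end{lemma}

\begin{proof}
Heaviness is unchanged by scaling, so assume that $\norm{s}=1$. Let
$g=s\,\overline{\varphi_{P,\ell}}$ and $c(a)=|\widehat{D_as}(Pa)|$.
By~\eqref{eq:deriv}, $c(a)=|\E_xg(x+a)\overline{g(x)}|$. Hence $c(a)\le1$ by
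Cauchy-Schwarz, and
\[
  \E_a\,c(a)\ge\bigl|\E_a\E_x\,g(x+a)\overline{g(x)}\bigr|
  =|\E_xg(x)|^2\ge1/k .
\]
Also $\E_a\norm{D_as}^2=\E_a\E_x|s(x+a)|^2|s(x)|^2=1$, so
$\E_a\norm{D_as}\le1$. The quantity
\[
  c(a)-\frac{\norm{D_as}}{2k}
\]
is thus at most $1$ and has average at least $1/(2k)$. It must be positive for
at least a $1/(2k)$ fraction of the directions, and each of those is good.
\end{proof}

\subsection{The decoder}

\begin{algorithm}\label{algo:round}
Given $s$ and $k$, one \emph{round} consists of the following steps.
\begin{enumerate}
\item Choose $a,b\in\Z_2^n$ uniformly and independently. Compute $|H(a,b)|$ by
  Gaussian elimination, and stop if it exceeds $32k^2$.
\item For each $\alpha$ output by $\Lin(D_as,4k^2)$ and each $\beta$ output by
  $\Lin(D_bs,4k^2)$, list all Hankel matrices $P$ with $Pa=\alpha$ and
  $Pb=\beta$.
\item For each listed $P$ and each $\ell$ output by
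  $\Lin(s\,\overline{\varphi_{P,0}},k)$, output $(P,\ell)$.
\end{enumerate}
\end{algorithm}

Step~2 calls $\Lin$ twice and solves $O(n^2k^4)$ linear systems, each with at
most $32k^2$ solutions. Step~3 then calls $\Lin$ at most $O(n^2k^6)$ times. So
a round always takes time $\poly(k,n)$.

\begin{proposition}\label{prop:round}
If the Hankel label $(P,\ell)$ is $k$-heavy for $s$, then a round outputs it
with probability at least $1/(64k^2)$.
\end{proposition}

\begin{proof}
Say that $(a,b)$ \emph{exposes} $P$ if $a$ and $b$ are both good for $P$ and
$|H(a,b)|\le32k^2$. By Lemmas~\ref{lem:good} and~\ref{lem:two},
\begin{equation}\label{eq:expose}
  \Pr\bigl((a,b)\text{ exposes }P\bigr)
  \ge\frac1{4k^2}-\frac4{32k^2}=\frac1{8k^2}.
\end{equation}
Fix such a pair. By Lemma~\ref{lem:linear}, the two independent calls in
Step~2 output $Pa$ and $Pb$ with probability at least $1/4$, and then $P$ is
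listed. Given this, the call for $P$ in Step~3 outputs $\ell$ with probability
at least $1/2$, since $\ell$ is $k$-heavy for $s\,\overline{\varphi_{P,0}}$.
\end{proof}

Repetition now gives the main theorem of~\cite{CGS}.

\begin{theorem}\label{thm:main}
There is a randomized algorithm with the following guarantee. Given $k\ge1$,
$\delta\in(0,1)$, and chosen-sampling access to a non-zero signal $s\in\C^N$,
it runs in time $\poly(k,\log N,\log(1/\delta))$ and outputs a list that, with
probability at least $1-\delta$, contains every Hankel label $(P,\ell)$ with
\[
  |\dotprod{s}{\varphi_{P,\ell}}|^2\ge(1/k)\norm{s}^2 .
\]
\end{theorem}

\begin{proof}
Run $\lceil64k^2(3n+\ln(1/\delta))\rceil$ independent rounds and take the union
of their outputs. By Proposition~\ref{prop:round}, a given heavy label is
missed with probability at most $e^{-3n}\delta$. There are fewer than $2^{3n}$
labels, so a union bound completes the proof.
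\end{proof}

\section{Conclusion}\label{sec:conc}

\subsection{Corollaries}

Theorem~\ref{thm:main} applies to every subcode of the Hankel code, including
the Kerdock code of~\cite{CGS}. We also recover the fact, proved in~\cite{CGS}
on the way to the algorithm, that the number of heavy labels is bounded
independently of $N$.

\begin{corollary}\label{cor:count}
At most $2^{12}k^9$ Hankel labels are $k$-heavy for any signal.
\end{corollary}

\begin{proof}
By Parseval's equality, at most $K$ vectors are $K$-heavy for a given signal.
So a fixed pair $(a,b)$ exposes at most $(4k^2)^2\cdot32k^2=2^9k^6$ matrices.
By~\eqref{eq:expose}, each matrix that occurs in a heavy label is exposed by at
least a $1/(8k^2)$ fraction of the pairs. Hence there are at most $2^{12}k^8$
such matrices. By Parseval again, each occurs in at most $k$ heavy labels.
\end{proof}

\begin{corollary}
The algorithm in Theorem~\ref{thm:main} can be made to use
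$O(k^4\log^2(N)\log(2k/\delta))$ samples, at positions chosen before any sample
is seen.
\end{corollary}

\begin{proof}
The proof of Proposition~\ref{prop:round} involves only one call in Step~3, so
all calls in that step may share the same $z$ and $R$. A round then reads $s$
at $O(n^2k^2)$ positions that depend only on its random choices. By
Corollary~\ref{cor:count}, $\lceil64k^2\ln(2^{12}k^9/\delta)\rceil$ rounds are
enough for the union bound.
\end{proof}

The Hankel structure entered the analysis of a round only through
Lemma~\ref{lem:two}. This lets us treat the Delsarte-Goethals codes, which were
left for future work in~\cite{CGS}. For odd $n$, level $r$ of that hierarchy
consists of the $\varphi_{P,\ell}$ with $P$ in a space $\mathcal P$ of the
following kind (see~\cite{CHJ,GC}).

\begin{corollary}
Fix $r\ge0$. Let $\mathcal P$ be a vector space of symmetric binary $n\times n$
matrices, given by a basis. Suppose that $\dim\mathcal P\le(r+1)n$ and that
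every non-zero member has rank at least $n-2r$. Then Theorem~\ref{thm:main}
holds with the Hankel matrices replaced by $\mathcal P$, and with a polynomial
that depends on $r$.
\end{corollary}

\begin{proof}
Run Algorithm~\ref{algo:round} over $\mathcal P$ with $q=r+2$ random directions
in place of two. The expected number of $Q\in\mathcal P$ that annihilate all
$q$ directions is
\[
  \sum_{Q\in\mathcal P}2^{-q\rank Q}\le1+2^{(r+1)n-q(n-2r)}\le C,
  \qquad\text{where } C=1+4^{rq}.
\]
Replace the cutoff $32k^2$ in Step~1 by $2C(2k)^q$, so that a round still takes
polynomial time. By Markov's inequality, the cutoff is exceeded with
probability at most $(2k)^{-q}/2$. For a given heavy label,
Lemma~\ref{lem:good} shows that all $q$ directions are good with probability at
least $(2k)^{-q}$. By Lemma~\ref{lem:linear}, a round outputs that label with
probability at least $(2k)^{-q}2^{-q-2}$. There are at most $2^{qn}$ labels, so
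polynomially many rounds suffice.
\end{proof}

\subsection{Improvements}

As in~\cite{CGS}, the running time is a polynomial of high degree in $k$, and
we have not tried to lower it. We note two limits of the present algorithm.
\begin{itemize}
\item Step~2 tries every pair $(\alpha,\beta)$ and passes every solution to
  Step~3. A cheap way to reject most of these matrices would speed up the
  decoder.
\item One cannot simply insist that $a$ and $b$ be coprime. Let $h$ be a
  polynomial with $0<\deg h<n$, and let $s$ equal $\varphi_{P,\ell}$ on the
  multiples of $h$ and vanish elsewhere. Then $(P,\ell)$ is $2^{\deg h}$-heavy,
  but every good direction is a multiple of $h$. This is why
  Lemma~\ref{lem:two} is stated as a tail bound.
\end{itemize}

\end{document}
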